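\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Local convexity estimates without iteration]{Local convexity estimates for mean curvature flow without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Langford's local convexity and cylindrical estimates for immersed mean curvature flow, in a slightly stronger form. The Ricci identity yields an integral bound for a single $C^2$ pinching function, and the monotonicity formula turns it into a pointwise bound in one step. No iteration or Sobolev inequality is used.
\end{abstract}

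\maketitle

When a closed, strictly $(m+1)$-convex\footnote{That is, $\kappa_1+\dots+\kappa_{m+1}>0$, where $\kappa_1\le\dots\le\kappa_n$ are the principal curvatures. We write $A$ for the second fundamental form and $H$ for its trace.} hypersurface moves by mean curvature, its shape improves wherever its curvature becomes large: the tensor $A/H$ approaches the convex hull of its values on the cylinders $\R^j\times S^{n-j}$, $j\le m$. This principle is due to Huisken and Huisken--Sinestrari \cite{Hu84,HS99a,HS99b,HS09}, and in general form to Langford \cite{L17}, who later showed that it holds locally \cite{L23}. All of these proofs rely on Stampacchia iteration and the Michael--Simon inequality, as does Cheng's recent variant \cite{Cheng}, which trades the pointwise curvature hypothesis of \cite{L23} for a waiting time. Blow-up arguments offer another route when the curvature can be controlled locally, by embeddedness or noncollapsing \cite{Wh03,HK} or by derivative estimates \cite{Chow}, but the hypotheses of \cite{L23} provide no such control.

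We will prove the main theorem of \cite{L23} by differentiating two integrals in time. Fix integers $n\ge2$ and $0\le m\le n-1$, and positive numbers $\alpha,q,\Theta,V,\lambda,\delta,R$ with $\delta<\lambda$ and $\Theta V\ge1$. Write $T\doteqdot\frac1{2n}R^2$ and $\Omega\doteqdot B_{\lambda R}\setminus B_{(\lambda-\delta)R}$.

\begin{thm}[Local convexity and cylindrical estimates]\label{thm:main}
Consider a mean curvature flow, properly defined\,\footnote{This means that $X:M^n\times[0,T)\to\R^{n+1}$ is a smooth family of immersions with $\pd_tX=-H\nu$, and that the preimage of $\overline B_{\lambda R}$ in $M\times[0,t]$ is compact for each $t<T$. We identify ambient sets with their preimages. The sphere $\pd B_{\lambda R}$ is used only to prove that $H>0$ and \eqref{eq:K} hold. If the flow is given only over the open ball, with (i) read as a lower limit at its boundary, apply that step on slightly smaller balls with $\alpha/2$ in place of $\alpha$.} in $\overline B_{\lambda R}\times[0,T)$, such that
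\begin{itemize}
\item[(i)] $\kappa_1+\dots+\kappa_{m+1}\ge\alpha|A|>0$ on $\big(\overline B_{\lambda R}\times\{0\}\big)\cup\big(\pd B_{\lambda R}\times(0,T)\big)$,
\item[(ii)] $H\le n\Theta R^{-1}$ on $\big(B_{\lambda R}\times\{0\}\big)\cup\big(\Omega\times(0,T)\big)$, and
\item[(iii)] $\displaystyle T\int_{B_{\lambda R}}H^q\,d\mu_0+\delta^{-2}\int_0^T\!\!\int_\Omega H^q\,d\mu_t\,dt\le(\Theta R^{-1})^q(VR)^{n+2}$.
\end{itemize}
For every $\eps>0$, the inequalities
\begin{equation}\label{eq:convexity}
\kappa_1\ge-\eps H-C_\eps R^{-1}
\end{equation}
and
\begin{equation}\label{eq:cylindrical}
\sum_{j=m+1}^n(\kappa_n-\kappa_j)\le\sum_{j=1}^m\kappa_j+\eps H+C_\eps R^{-1}
\end{equation}
hold throughout $B_{\lambda R}\times(0,T)$, with $C_\eps=c(n,\alpha,q,\eps)\,\Theta\,(\Theta V)^{\frac2q}$.
\end{thm}

\begin{rem}\mbox{}
\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 1]{L23}. That result assumes in addition that $\sqrt q\,\Theta\ge(\lambda-\delta)^{-1}$, and gives the estimates in the smaller balls $B_{(\lambda-\delta)\vartheta R}$, $\vartheta\in(0,1)$, with an extra factor $(1-\vartheta)^{-2/q}$ in $C_\eps$.
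\item The plan of passing from a Poincar\'e-type inequality to an integral bound, and then to a pointwise one, is Huisken's \cite{Hu84}. The localization of the integral bound by an ambient cutoff is taken from \cite{L23}.
\item Our Poincar\'e-type inequality \eqref{eq:Poincare} is modelled on \cite[Proposition 2.7]{L17}, which builds on Brendle--Huisken \cite{BH}. Those works apply Simons' identity to $A$. We instead commute derivatives of $A/H$, so that the error term is exactly the good term in the evolution equation. This removes the Kato-type inequality otherwise needed to compare the two.
\item One $C^2$ pinching function serves for both estimates. All differential inequalities therefore hold classically, and no eigenvalue is differentiated.
\item Supremum bounds from the weighted monotonicity formula go back to Ecker--Huisken \cite{EH}; see also the mean value inequality in \cite{Ecker}. Lee--Naff--Zhu \cite{LNZ} use the formula to prove convexity of pinched ancient solutions with finite entropy and polynomial curvature growth. Here it replaces the whole iteration. It requires no bound on entropy or area ratios, and $n=2$ is not a special case.
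\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale so that $R=1$, and fix the exponents
\[
k\doteqdot(n+2)(1+q)\quad\text{and}\quad s\doteqdot k+n+2\,.
\]
The letter $C$ denotes positive constants depending only on $n,\alpha,q,\eps$ (and on $m$, which takes finitely many values). We use the evolution equations \cite[Section 3]{Hu84}
\[
(\cd_t-\Delta)A=|A|^2A\,,\quad(\pd_t-\Delta)H=|A|^2H\,,\quad\pd_t\,d\mu=-H^2d\mu\,,
\]
where $\cd_t$ differentiates components in a frame kept orthonormal by $\pd_te_i=HA(e_i)$.

By (i), $H>0$ on the parabolic boundary, and hence everywhere by the maximum principle. The tensor $S\doteqdot A/H$ satisfies $(\cd_t-\Delta)S=2\cd_{\cd\log H}S$. Thus, for any $O(n)$-invariant $C^2$ function $\phi$ of symmetric matrices,
\begin{equation}\label{eq:chain}
(\pd_t-\Delta)\phi(S)=2\langle\cd\log H,\cd\phi(S)\rangle-\sum_iD^2\phi(\cd_iS,\cd_iS)\,.
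\end{equation}
Denote the eigenvalues of a symmetric matrix $W$ by $w_1\le\dots\le w_n$, and set
\[
K\doteqdot\{W:\tr W=1,\ w_1+\dots+w_{m+1}\ge\alpha|W|\}\,.
\]
This set is $O(n)$-invariant, compact and convex, since $|W|\le\alpha^{-1}$ on $K$ and $w_1+\dots+w_{m+1}$ is a concave function of $W$. We claim that, everywhere in $B_\lambda\times[0,T)$,
\begin{equation}\label{eq:K}
S\in K\,,\quad\text{and in particular}\quad|A|\le\alpha^{-1}H\,.
\end{equation}
This is an instance of Hamilton's maximum principle \cite{Ha86}, and is quickly checked. Given $W_0\notin K$, take an affine function $\ell$ with $\ell\le0$ on $K$ and $\ell(W_0)>0$. Then $\phi_0(W)\doteqdot\int_{O(n)}\ell(O^\top WO)_+^3\,dO$ is convex, invariant, $C^2$, zero on $K$ and positive at $W_0$. By (i), \eqref{eq:chain} and the scalar maximum principle, $\phi_0(S)\equiv0$. So $S$ never takes the value $W_0$.

\subsection*{The pinching function}

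Since \eqref{eq:cylindrical} can be rewritten as $(n-m)\kappa_n\le(1+\eps)H+C_\eps$, both estimates hold automatically unless $S$ lies in the compact set
\[
K_1\doteqdot\{W\in K:w_1\le-\eps\ \text{ or }\ (n-m)w_n\ge1+\eps\}\,.
\]
Our task is to bound $H$ at the points where $S\in K_1$. For unit vectors $e\in\R^n$, define
\[
Q(W,e)\doteqdot W(e,e)\big[(n-m)W(e,e)-1\big]+\tfrac{\eps}{2n}\big(|W|^2-2\big)\,,
\]
and let $K_0$ be the compact set of those $W\in K$ for which $Q(W,e)\ge0$ for some $e$. We need two observations.
\begin{itemize}
\item[(a)] \emph{If $W\in K_1$, then $Q(W,e)>0$ for some $e$.} Indeed, the first term of $Q$ is at least $\eps/n$ when $e$ is an eigenvector for the offending eigenvalue.
\item[(b)] \emph{Every $W\in K_0$ has two distinct nonzero eigenvalues.} Otherwise its nonzero eigenvalues all equal $1/r$, where $r$ is its rank, and $r\ge n-m$ because $w_1+\dots+w_{m+1}>0$. Then $0\le(n-m)W(e,e)\le1$ and $|W|^2\le1$, so $Q(W,e)<0$ for all $e$.
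\end{itemize}

The Ricci identity and the Gauss equation give
\[
\cd_i\cd_jS_{ab}-\cd_j\cd_iS_{ab}=H^2Z_{ijab}\,,
\]
where, writing $S^2$ for the matrix square,
\[
Z_{ijab}\doteqdot S_{ia}S^2_{jb}-S_{ja}S^2_{ib}+S_{ib}S^2_{ja}-S_{jb}S^2_{ia}\,.
\]
By \eqref{eq:K}, $|Z|\le C$ and $|\cd Z|\le C|\cd S|$. In a frame which diagonalizes $S$, we have $Z_{ijij}=S_{ii}S_{jj}(S_{jj}-S_{ii})$ (no summation). So (b) and compactness imply that $|Z|\ge C^{-1}$ wherever $S\in K_0$.

At a fixed time, let $u$ be a $C^1$ function which has compact support in $B_\lambda$ and vanishes wherever $S\notin K_0$. Integrating by parts once, we find
\begin{align*}
\int|A|^2u^2\,d\mu\le C\int u^2H^2|Z|^2\,d\mu&=2C\int u^2Z_{ijab}\cd_i\cd_jS_{ab}\,d\mu\\
&\le C\int\big(|u||\cd u||\cd S|+u^2|\cd S|^2\big)\,d\mu\,.
\end{align*}
By Young's inequality, there is therefore $N=N(n,\alpha,q,\eps)>0$ such that every such $u$ satisfies
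\begin{equation}\label{eq:Poincare}
\int\big(|A|^2-N|\cd S|^2\big)u^2\,d\mu\le\frac2s\int|\cd u|^2\,d\mu\,.
\end{equation}

With $N$ fixed, consider, for $p\ge3$ and $c_0>0$, the invariant $C^2$ function
\[
\phi(W)\doteqdot c_0\int_{|e|=1}Q(W,e)_+^p\,de\,.
\]
It vanishes on $K\setminus K_0$. The Hessian of $Q(\cdot,e)$ is at least $\eps/n$ times the identity, and $Q\le C$ on $K$. Hence, on $K$,
\[
D^2\phi(\xi,\xi)\ge\frac{p\eps}{n}|\xi|^2\,c_0\int_{|e|=1}Q_+^{p-1}\,de\ge\frac pC\,\phi\,|\xi|^2
\]
for every symmetric matrix $\xi$, with $C$ independent of $p$ and $c_0$. Choose $p\ge3$ so that $p/C\ge N$. By (a), $\phi$ is positive on the compact set $K_1$, so we may then choose $c_0$ so that $\phi\ge2$ on $K_1$. Both choices depend only on $n,\alpha,q,\eps$, as does $\Lambda\doteqdot\max_K\phi$.

Our pinching function is $G\doteqdot H\phi(S)$. It satisfies $0\le G\le\Lambda H$. In its evolution equation, the drift term of \eqref{eq:chain} cancels the cross term from the product rule, leaving
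\begin{equation}\label{eq:G}
(\pd_t-\Delta)G=|A|^2G-H\sum_iD^2\phi(\cd_iS,\cd_iS)\le\big(|A|^2-N|\cd S|^2\big)G\,.
\end{equation}

\subsection*{The $L^s$-estimate}

Take $\zeta\in C_0^\infty(B_\lambda)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{\lambda-\delta}$ and $|D\zeta|\le2/\delta$. Set $\psi\doteqdot\zeta\circ X$, $v\doteqdot G^{s/2}$ and $u\doteqdot\psi v$. Since $s/2\ge2$, the function $v$ is $C^2$, and \eqref{eq:G} gives
\[
(\pd_t-\Delta)v\le\tfrac s2\big(|A|^2-N|\cd S|^2\big)v\,.
\]
Moreover, $2\psi\pd_t\psi-H^2\psi^2\le|D\zeta|^2$ because $|\pd_t\psi|\le H|D\zeta|$, and
\[
\int\psi^2v\Delta v\,d\mu=\int\big(v^2|\cd\psi|^2-|\cd u|^2\big)\,d\mu\,.
\]
Combining these, we obtain
\begin{align*}
\frac d{dt}\int u^2\,d\mu&=\int\Big[2\psi^2v\,\pd_tv+\big(2\psi\pd_t\psi-H^2\psi^2\big)v^2\Big]d\mu\\
&\le\int\Big[s\big(|A|^2-N|\cd S|^2\big)u^2-2|\cd u|^2\Big]d\mu+3\int|D\zeta|^2v^2\,d\mu\,.
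\end{align*}
The first integral on the last line is nonpositive by \eqref{eq:Poincare}. Integration in time yields, for every $t<T$,
\[
\int_{B_{\lambda-\delta}}G^s\,d\mu_t\le\int_{B_\lambda}G^s\,d\mu_0+12\delta^{-2}\int_0^T\!\!\int_\Omega G^s\,d\mu\,dt\,.
\]
By (ii), $G^s\le C\Theta^{s-q}H^q$ in both integrals on the right. So (iii) implies
\begin{equation}\label{eq:Ls}
\int_{B_{\lambda-\delta}}G^s\,d\mu_t\le CE\,,\quad\text{where}\quad E\doteqdot\Theta^sV^{n+2}=\Theta^k(\Theta V)^{n+2}\,.
\end{equation}

\subsection*{From $L^s$ to $L^\infty$}

Set
\[
f\doteqdot G-H-n\Lambda\Theta\,,\quad h\doteqdot f_+^k\quad\text{and}\quad\theta\doteqdot\tfrac2{n+2}\,.
\]
By (ii), the $C^2$ function $h$ vanishes at $t=0$ and over $\Omega$; we extend it by zero outside $B_\lambda$. Where $f>0$, both $f$ and $H$ are at most $G$, so \eqref{eq:K} and \eqref{eq:G} give $(\pd_t-\Delta)f\le|A|^2G\le CG^3$. Since $k\theta\ge1$ and $k\theta+2=s\theta$, it follows that
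\begin{equation}\label{eq:h}
(\pd_t-\Delta)h\le Cf_+^{k-1}G^3\le Ch^{1-\theta}G^{s\theta}\,.
\end{equation}

Fix a point $(x_0,t_0)$ of the flow with $0<t_0<T$. For $0\le t<t_0$, let
\[
\Phi\doteqdot\big(4\pi(t_0-t)\big)^{-\frac n2}\exp\left(-\frac{|X-X(x_0,t_0)|^2}{4(t_0-t)}\right)\quad\text{and}\quad I(t)\doteqdot\int h\Phi\,d\mu_t\,.
\]
Huisken's monotonicity formula \cite{Hu90}, in its weighted form \cite{EH,Ecker}, states that
\[
\frac d{dt}\int h\Phi\,d\mu\le\int\Phi\,(\pd_t-\Delta)h\,d\mu
\]
for any nonnegative $C^2$ function $h$ whose support is compact on compact time intervals. (It is the inequality $(\pd_t+\Delta-H^2)\Phi\le0$, integrated against $h$.) We apply \eqref{eq:h} and H\"older's inequality, and then \eqref{eq:Ls} together with $\Phi\le(t_0-t)^{-n/2}$. As $n\theta/2=1-\theta$, this gives
\[
I'\le CI^{1-\theta}\left(\int_{B_{\lambda-\delta}}G^s\Phi\,d\mu_t\right)^{\theta}\le CI^{1-\theta}E^\theta(t_0-t)^{\theta-1}\,.
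\]
Thus $\frac d{dt}(I+\eta)^\theta\le CE^\theta(t_0-t)^{\theta-1}$ for every $\eta>0$. The right hand side is integrable and $I(0)=0$, so letting $\eta\to0$ shows that $I\le CE$ on $[0,t_0)$. As $t\uparrow t_0$, the measure $\Phi\,d\mu_t$ converges to a unit mass at $x_0$ on the sheet through $x_0$, while any other sheets contribute nonnegatively to $I$. Therefore
\[
h(x_0,t_0)\le\liminf_{t\uparrow t_0}I(t)\le CE\,.
\]

Finally, consider a point where $S\in K_1$. There $G\ge2H$, so
\[
H\le f+n\Lambda\Theta\le C\Theta(\Theta V)^{\frac{n+2}k}+n\Lambda\Theta\le C\Theta(\Theta V)^{\frac2q}\,,
\]
since $\Theta V\ge1$ and $\frac{n+2}k=\frac1{1+q}\le\frac2q$. By \eqref{eq:K}, a bound of the same form holds for $|A|$. Both $-\kappa_1$ and $(n-m)\kappa_n-H$ are at most $n|A|$, so \eqref{eq:convexity} and \eqref{eq:cylindrical} hold at these points as well.
\end{proof}

\end{document}
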